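\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sHom}{\mathcal{H}\!om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

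\title[Reye congruences and double symmetroids]
{A Short Proof of the Derived Equivalence of Reye Congruences
and Double Quintic Symmetroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Reye congruence Calabi--Yau threefold and $Y$ the
orthogonal linear section of the double quintic symmetroid. Hosono and
Takagi proved that the ideal sheaf of an incidence correspondence in
$Y\times X$ induces a derived equivalence. We give a short proof of
their theorem, with the same kernel and for every smooth pair. By
writing a singular quadric as a $2\times2$ determinant, we reduce it to
the cohomology of line bundles on $\mP^4\times\mP^4$. No
desingularization of the symmetroid and no category of matrix
factorizations is needed.
\end{abstract}

\maketitle

\section{Introduction}

Few pairs of Calabi--Yau threefolds of Picard number one are known to
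be derived equivalent without being birational; the introduction of
\cite{KRS} has a current list. The oldest is the Grassmann--Pfaffian
pair, treated by Borisov and C\u{a}ld\u{a}raru \cite{BC} and by
Kuznetsov \cite{Ku2}, which is built from a linear system of skew
forms. Hosono and Takagi \cite{HT1} found its counterpart for symmetric
forms. A four-dimensional linear system $P$ of quadrics in $\mP^4$
determines two threefolds. The Reye congruence $X$ consists of the
unordered pairs of points $\{u,v\}$ which are conjugate with respect to
every quadric of $P$. The double quintic symmetroid $Y$ consists of the
singular quadrics of $P$, each with a choice of a connected family of
planes on it. Requiring $u$ and $v$ to lie on one plane of the chosen
family defines a correspondence $\cC\subset Y\times X$. The main
theorem of \cite{HT3} says that, whenever $X$ and $Y$ are smooth
Calabi--Yau threefolds, the ideal sheaf $I$ of $\cC$ is the kernel of
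an equivalence $\sD^b(X)\simeq\sD^b(Y)$. Our purpose is to give a short
proof of this statement (\textbf{Theorem \ref{thm:main}}).

\medskip
We know of two earlier proofs. The original one studies the curves
$C_x\subset Y$ cut out by $\cC$. It uses a desingularization of the
ambient $13$-dimensional double symmetroid and a Lefschetz collection
on it, both obtained in the companion paper \cite{HT2}. It also needs
generically conic bundles over several birational models, the Bott
theorem, and Kawamata--Viehweg vanishing on singular hyperplane
sections. The second proof is due to Rennemo \cite{Re}, who deduces
$\sD^b(X)\simeq\sD^b(Y)$ from a general theorem on linear sections of
the stack $[\mP^n\times\mP^n/\mZ_2]$. It passes through Kn\"orrer
periodicity, variation of GIT quotients for categories of matrix
factorizations, and a geometric description of the resulting category.
Both works establish a good deal besides the equivalence, and we
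reprove only the equivalence.

\medskip
We work with the other family, the curves $C_y\subset X$, and rely on
two observations. The first is that a point $y\in Y$ can be described
by writing its quadric as $\det\phi$, where $\phi$ is a $2\times2$
matrix of linear forms. Two points $u,v$ then lie on a plane of the
chosen family exactly when
\[
\operatorname{rank}\,\bigl(\,\phi(u)\mid\phi(v)\,\bigr)\le1 .
\]
The Eagon--Northcott complex of this $2\times4$ matrix consists of sums
of line bundles on $\mP^4\times\mP^4$. Their cohomology shows that the
ideal sheaves of $C_{y_1}$ and $C_{y_2}$ are orthogonal whenever $y_1$
and $y_2$ lie over different quadrics.

There remain the two points of $Y$ over one quadric. Hosono and Takagi
noticed that the curves $C_y$ would make the cohomology easier, and
gave them up because of these pairs \cite[Subsect.~9.1]{HT3}. The
second observation is that only $\Hom$ has to be computed for such a
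pair. Once $\Hom$ vanishes in both directions, the $\Ext$ groups near
the pair are the kernel and cokernel of a square matrix, and a
determinant on a threefold has no isolated zero.

\medskip
Several ideas are borrowed. The overall plan is that of \cite{BC}: an
Eagon--Northcott resolution on the ambient space, the Lefschetz theorem
to bound the dimension of the curves, and a descent through hyperplane
sections. That descent is also a basic mechanism of homological
projective duality \cite{Ku1}. The kernel is due to Hosono and Takagi,
and the terms of our resolution agree with those they found by another
route (see Section \ref{sec:further}). Equivariant sums of line bundles
on $\mP^4\times\mP^4$ are the building blocks in \cite{Re}. The
description of $y$ by $\phi$ corresponds to the $\mathrm{SO}(4)$ gauge
theory for $Y$ of Hori \cite{Ho}; see also
\cite[Subsect.~7.3]{EHKR}. The principle that orthogonality cannot fail
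only on a set of large codimension comes from Bridgeland and Maciocia
\cite{BM}; we use its most elementary case. None of the results of
these papers is used in the proof.

\medskip
The paper runs as follows. Section \ref{sec:prelim} lists the general
theorems we use and defines $X$, $Y$ and $I$. Section \ref{sec:resol}
constructs the resolution and deduces a vanishing result on
$\mP^4\times\mP^4$. Section \ref{sec:curves} shows that the $C_y$ form
a flat family of curves. The equivalence is proved in Section
\ref{sec:equiv}, and Section \ref{sec:further} contains two comments.

\medskip
\noindent\textbf{Notation:} The ground field is $\mC$.
\begin{list}{}{\setlength{\leftmargin}{10pt}}
\item $V$: a vector space of dimension five. We identify a quadratic
form $q\in\Sy^2V^*$ with its symmetric bilinear form $q(u,v)$.
\item $W\subset\Sy^2V^*$: a subspace of dimension five, and $P:=\mP(W)$.
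\item $M:=\mP(V)\times\mP(V)$, with the involution $\sigma(u,v)=(v,u)$.
\item $\sO(t):=\sO_M(t,t)$ for $t\in\mZ$.
\end{list}

\section{Preliminaries}\label{sec:prelim}

\subsection{General results}

\begin{thm}[Bondal--Orlov, Bridgeland]\label{thm:BO}
Let $X$ and $Y$ be smooth projective varieties of the same dimension
with trivial canonical bundles, and let $\sP$ be a coherent sheaf on
$Y\times X$, flat over $Y$. Suppose that $\Hom(\sP_y,\sP_y)=\mC$ for
all $y\in Y$ and that $\Ext^\bullet(\sP_{y_1},\sP_{y_2})=0$ for all
$y_1\ne y_2$. Then the functor $\sD^b(Y)\to\sD^b(X)$ with kernel $\sP$
is an equivalence.
\end{thm}

\begin{proof}
See \cite[Thm.~1.1]{Br} or \cite[Cor.~7.5 and Prop.~7.6]{Hu}.
\end{proof}

\begin{thm}[Eagon--Northcott]\label{thm:EN}
Let $E$ be a locally free sheaf of rank four on a scheme $S$, and let
$\psi\colon E\to\sO_S^{\oplus2}$ be a homomorphism. There is a complex
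\[
0\to(\wedge^4E)^{\oplus3}\to(\wedge^3E)^{\oplus2}\to\wedge^2E
\xrightarrow{\wedge^2\psi}\sO_S,
\]
natural in $(E,\psi)$ and compatible with pull-back. If $S$ is smooth
and the subscheme $Z$ defined by the $2\times2$ minors of $\psi$ has
codimension three, then the complex resolves $\sO_Z$ and $Z$ is
Cohen--Macaulay.
\end{thm}

\begin{proof}
See \cite[Sect.~A2.6, in particular Thm.~A2.10]{Ei}.
\end{proof}

\begin{lem}\label{lem:flat}
Let $S\to T$ be a morphism of schemes of finite type over $\mC$, and
let $0\to E_n\to\dots\to E_0$ be a complex of coherent sheaves on $S$,
each flat over $T$. If its restriction to every closed fiber is exact
in positive degrees, then the cokernel of $E_1\to E_0$ is flat over $T$.
\end{lem}

\begin{proof}
A map to a flat sheaf which is injective on fibers has flat cokernel
\cite[Thm.~22.5]{Ma}. Apply this repeatedly, starting from the left.
\end{proof}

\subsection{The symmetric product $\cX$ and the double symmetroid $\cY$}

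Let $\cX=M/\sigma$, embedded in $\mP(\Sy^2V)$ by $\{u,v\}\mapsto[uv]$.
Its smooth locus $\cX^o$ consists of the pairs of distinct points, and
$M\to\cX$ is \'etale over $\cX^o$.

Let $\cH\subset\mP(\Sy^2V^*)$ be the hypersurface of singular quadrics,
and let $\cZ$ be the variety of pairs $(\Pi,Q)$, where $\Pi$ is a plane
lying on a quadric $Q\subset\mP(V)$. The double symmetroid $\cY$ is
defined by the Stein factorization
\[
\cZ\longrightarrow\cY\xrightarrow{\ \rho\ }\cH .
\]
It is normal, because $\cZ$ is a projective bundle over
$\mathrm{G}(3,V)$. A point $y\in\cY$ is a singular quadric
$Q_y=\{q_y=0\}$ together with a connected component of its variety of
planes. We call the planes of this component \emph{$y$-planes}. Let
$\cY^o\subset\cY$ be the open set where $q_y$ has rank three or four.
We define
\[
\Delta:=\bigl\{(y,\{u,v\})\mid\text{some $y$-plane contains $u$ and $v$}\bigr\}
\subset\cY^o\times\cX^o .
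\]
This set is closed, since $\cZ\to\cY$ is proper. We give it the reduced
structure.

\subsection{The threefolds $X$ and $Y$ and the kernel $I$}

The mutually orthogonal linear sections determined by $P$ are the
schemes
\[
X:=\cX\cap\mP(W^\perp),\qquad Y:=\rho^{-1}(\cH\cap P).
\]
\emph{From now on we assume that $X$ and $Y$ are smooth Calabi--Yau
threefolds.} This is the hypothesis of the main theorem of \cite{HT3},
and we impose no further condition on $P$. Let
\[
\tX:=\{(u,v)\in M\mid q(u,v)=0\text{ for all }q\in W\}
\]
be the scheme-theoretic inverse image of $X$ in $M$.

\begin{lem}\label{lem:open}
We have $X\subset\cX^o$ and $Y\subset\cY^o$. In particular $\tX\to X$
is an \'etale double cover, and $\tX$ is a smooth complete intersection
of five ample divisors.
\end{lem}

\begin{proof}
The smooth threefold $X$ is cut out by five equations in the eightfold
$\cX$, so $\cX$ is smooth along $X$. This gives the assertions on $X$
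and $\tX$. Suppose that a nonzero $q\in W$ has rank at most two, and
take a three-dimensional subspace $V_3$ of its kernel. The equation
$q(u,v)$ vanishes on the fourfold $\mP(V_3)\times\mP(V_3)$ together
with its differential. The other four equations of $\tX$ have a common
zero on this fourfold, which contradicts the smoothness of $\tX$.
\end{proof}

\begin{defn}\label{def:I}
Let $\cC:=\Delta\cap(Y\times X)$ be the scheme-theoretic intersection,
and let $I$ be its ideal sheaf in $Y\times X$. We write $C_y\subset X$
for the fiber of $\cC$ over $y\in Y$, and $I_y$ for the ideal sheaf of
$C_y$.
\end{defn}

\begin{rem}
This is the kernel of \cite[Subsect.~7.2]{HT3}. There $\Delta$ is
constructed on a desingularization of $\cY\times\cX$ which is an
isomorphism over $\cY^o\times\cX^o$. Over that open set, its ideal is
by construction the direct image of the ideal of a reduced incidence
variety whose image is the set above. So it defines the same reduced
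scheme.
\end{rem}

\subsection{Equivariant sheaves}

All sheaves on $M$ and on its $\sigma$-stable subschemes will be
$\sigma$-equivariant. On these schemes, \emph{$\Hom$ and $\Ext$ denote
the $\sigma$-invariant parts of the usual groups}. Since $\sigma$ acts
freely on $\tX$, pull-back identifies sheaves on $X$ with equivariant
sheaves on $\tX$ and preserves $\Ext$. We use the same symbol for both.

We linearize $\sO(1)$ so that its invariant sections are the symmetric
bilinear forms, and we write $\chi$ for the sign character of
$\langle\sigma\rangle$. Let
\[
F:=\sO_M(-1,0)\oplus\sO_M(0,-1),
\]
with fiber $\mC u\oplus\mC v$ at $(u,v)$, linearized so that the sum
map $F\to V\otimes\sO_M$ is equivariant. As $u\wedge v$ is skew and
$uv$ is symmetric, we have
\begin{equation}\label{eq:FLG}
L:=\wedge^2F\simeq\sO(-1)\otimes\chi,\qquad
\Sy^2F\simeq\sO(-1)\oplus G,
\end{equation}
where $G=\sO_M(-2,0)\oplus\sO_M(0,-2)$ is spanned by $u^2$ and $v^2$.

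\section{The incidence variety $\Gamma$ and a resolution by line bundles}
\label{sec:resol}

Let $\Gamma\subset\cY^o\times M$ be the reduced scheme of triples
$(y,u,v)$ such that some $y$-plane contains $u$ and $v$. Away from the
diagonal of $M$ it is the scheme-theoretic pull-back of $\Delta$,
because an \'etale cover of a reduced scheme is reduced. The equation
$q_y(u,v)=0$ holds on $\Gamma$. Hence the fiber $\Gamma_y$ lies in the
divisor
\[
D_y:=\{(u,v)\in M\mid q_y(u,v)=0\}.
\]
We denote by $J_y\subset\sO_{D_y}$ the ideal sheaf of $\Gamma_y$ in
$D_y$, and regard it also as a sheaf on $M$.

\subsection{Singular quadrics as determinants}

\begin{lem}\label{lem:det}
\'Etale locally on $\cY^o$ there is a $2\times2$ matrix $\phi_y$ of
linear forms on $V$, depending regularly on $y$, such that
$q_y=\det\phi_y$ and the $y$-planes are exactly
\[
\Pi_\lambda=\{w\in\mP(V)\mid\lambda\,\phi_y(w)=0\},
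\qquad\lambda\ne0\text{ a row vector}.
\]
\end{lem}

\begin{proof}
Let $q_0$ have rank three or four, and choose a three-dimensional
subspace $V_3\subset V$ on which it is nondegenerate. For $q$ near
$q_0$, split $V$ into $V_3$ and its $q$-orthogonal complement, and put
$q|_{V_3}$ in standard form. This requires only square roots of units.
We obtain an \'etale neighborhood $B$ of $[q_0]$ in $\mP(\Sy^2V^*)$ and
coordinates $z_1,\dots,z_5$ on $V$, depending on $b\in B$, in which the
quadric corresponding to $b$ has the equation
\[
q_b=z_1z_2-z_3^2+r_b(z_4,z_5).
\]
It is singular exactly when the binary form $r_b$ is a square. Let $T$
be the reduced scheme of pairs $(b,\ell)$, where $\ell$ is a linear
form in $z_4,z_5$ with $\ell^2=r_b$. It is finite over $B$. On $T$ we
put
\[
\phi=\begin{pmatrix}z_1&z_3+\ell\\ z_3-\ell&z_2\end{pmatrix},
\qquad\text{so that}\quad\det\phi=q_b .
\]
If $\ell\ne0$, the quadric is a cone over $\mP^1\times\mP^1$, and the
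$\Pi_\lambda$ form one of its two families of planes. Replacing $\ell$
by $-\ell$ transposes $\phi$ and gives the other family. If $\ell=0$,
the quadric is a cone over a conic, and the $\Pi_\lambda$ are all of
its planes.

The plane $\Pi_{(1,0)}$ defines a morphism $T\to\cZ$, and hence a
finite morphism $T\to\cY\times_{\mP(\Sy^2V^*)}B$. We have just seen
that the latter is bijective. Its source is reduced and its target is
normal, so it is an isomorphism by Zariski's main theorem.
\end{proof}

\begin{prop}\label{prop:Gamma}
In the charts of Lemma $\ref{lem:det}$, the ideal of $\Gamma$ is
generated by the $2\times2$ minors of $(\,\phi_y(u)\mid\phi_y(v)\,)$.
The scheme $\Gamma$ is flat over $\cY^o$, and each $\Gamma_y$ is
Cohen--Macaulay of dimension five.
\end{prop}

\begin{proof}
Let $\Gamma'$ be the scheme defined by the minors. It has the same
points as $\Gamma$, because the matrix has rank at most one exactly
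when some $\lambda\ne0$ kills both $\phi_y(u)$ and $\phi_y(v)$. For
fixed $y$ and in suitable coordinates, the matrix is
\[
\begin{pmatrix}u_1&u_2&v_1&v_2\\ u_3&u_4&v_3&v_4\end{pmatrix}
\quad\text{or}\quad
\begin{pmatrix}u_1&u_2&v_1&v_2\\ u_2&u_3&v_2&v_3\end{pmatrix},
\]
according as $q_y$ has rank four or three. Its minors generate the
ideal of the Segre variety $\mP^1\times\mP^3\subset\mP^7$ in the first
case, and that of a rational normal quartic surface scroll in $\mP^5$
in the second. Both ideals are prime of height three. So $\Gamma'_y$ is
reduced of codimension three in $M$. By Theorem \ref{thm:EN} it is
Cohen--Macaulay and is resolved by the Eagon--Northcott complex. Lemma
\ref{lem:flat} now shows that $\Gamma'$ is flat over the chart. Being
flat with reduced fibers over a reduced base, $\Gamma'$ is reduced.
Hence $\Gamma'=\Gamma$.
\end{proof}

\subsection{A locally free resolution of $J_y$}

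\begin{prop}\label{prop:resol}
For each $y\in\cY^o$ there is an equivariant exact sequence on $M$
\begin{equation}\label{eq:resol}
0\to(L^{2})^{\oplus3}\to(F\otimes L)^{\oplus4}\to
G\oplus L^{\oplus3}\to J_y\to0 .
\end{equation}
\end{prop}

\begin{proof}
The matrix $(\,\phi_y(u)\mid\phi_y(v)\,)$ represents the equivariant map
\[
\psi\colon E:=F\otimes\mC^2\to\mC^2\otimes\sO_M,\qquad
w\otimes e\mapsto\phi_y(w)e,
\]
where $\sigma$ acts trivially on $\mC^2$. We have
$\wedge^2E=\Sy^2F\oplus L^{\oplus3}$, $\wedge^3E=(F\otimes L)^{\oplus2}$
and $\wedge^4E=L^2$. So Theorem \ref{thm:EN} gives a resolution of the
ideal sheaf of $\Gamma_y$ in $M$, equivariant by naturality:
\begin{equation}\label{eq:EN}
0\to(L^{2})^{\oplus3}\to(F\otimes L)^{\oplus4}\to
\Sy^2F\oplus L^{\oplus3}\to\mathcal{I}_{\Gamma_y}\to0 .
\end{equation}
On $\Sy^2F$ the last map is
$w^2\mapsto\phi_y(w)e_1\wedge\phi_y(w)e_2=q_y(w,w)$. By polarization it
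sends $uv$ to $q_y(u,v)$. Thus the summand $\sO(-1)$ in \eqref{eq:FLG}
maps isomorphically onto the ideal of $D_y$. Dividing the last two
terms of \eqref{eq:EN} by it gives \eqref{eq:resol}.
\end{proof}

\subsection{Vanishing on $M$}

\begin{prop}\label{prop:van}
For all $y_1,y_2\in\cY^o$ we have
\[
\Ext^\bullet_M(J_{y_1},J_{y_2}(-t))=0\qquad(1\le t\le4).
\]
\end{prop}

\begin{proof}
By \eqref{eq:resol}, it is enough to show that $A^*\otimes B(-t)$ has
no invariant cohomology for $A,B\in\{L^2,\,F\otimes L,\,G,\,L\}$. These
four bundles are sums of line bundles $\sO_M(-i,-j)$, with $(i,j)$
respectively equal to
\[
(2,2);\qquad(2,1),\ (1,2);\qquad(2,0),\ (0,2);\qquad(1,1).
\]
The only case in which one of these pairs is strictly larger than
another in both entries is that of $(2,2)$ and $(1,1)$.

Suppose first that $\{A,B\}\ne\{L,L^2\}$. Then $A^*\otimes B$ is a sum
of line bundles $\sO_M(a,b)$ or $\sO_M(b,a)$ with
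$-2\le b\le0\le a\le2$. For $t=1,2$ we have $-4\le b-t\le-1$, and for
$t=3,4$ we have $-4\le a-t\le-1$. The sheaves
$\sO_{\mP^4}(-1),\dots,\sO_{\mP^4}(-4)$ have no cohomology, so
$A^*\otimes B(-t)$ has none by the K\"unneth formula.

If $\{A,B\}=\{L,L^2\}$, then $A^*\otimes B(-t)=\sO(-k)\otimes\chi$ with
$0\le k\le5$. In this range the only nonzero cohomology groups of the
sheaves $\sO(-k)$ are the lines
\[
H^0(M,\sO_M)\quad\text{and}\quad
H^8(M,\sO(-5))=H^4(\mP^4,\sO_{\mP^4}(-5))^{\otimes2}.
\]
The involution acts trivially on both; on the second it exchanges two
classes of even degree. After twisting by $\chi$, no invariants remain.
\end{proof}

\section{The curves $C_y$ on $X$}\label{sec:curves}

For $y\in Y$, the inverse image of $C_y$ in $\tX$ is
$\tC_y=\Gamma_y\cap\tX$. Note that $\tX\subset D_y$, since $q_y\in W$.

\begin{lem}\label{lem:dim}
For every $y\in Y$ we have $\dim\tC_y\le1$.
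\end{lem}

\begin{proof}
Let $h_1,h_2$ be the hyperplane classes of the two factors of $M$,
restricted to $\tX$. By the Lefschetz theorem for smooth complete
intersections of ample divisors, $\tX$ is connected and
$H^2(\tX,\mZ)=\mZ h_1\oplus\mZ h_2$. As $\tX$ is cut out by five
divisors of bidegree $(1,1)$, we have $h_1^3=\binom51=5$ and
$h_1^2h_2=\binom52=10$.

The first projection $\pr_1$ does not map $\tX$ into the irreducible
quadric $Q_y$, for otherwise $h_1^3$ would be even. So $\pr_1^*Q_y$ is
an effective divisor on $\tX$ of class $2h_1$, and its support contains
$\tC_y$. Suppose that $\tC_y$ has components of dimension two, and let
$S$ be their reduced union. It is $\sigma$-stable, so its class is
$a(h_1+h_2)$ for an integer $a\ge1$. Since $\pr_1^*Q_y-S$ is effective
and $h_1$ is nef, we get
\[
15a=S\cdot h_1^2\le2h_1^3=10,
\]
a contradiction.
\end{proof}

\begin{prop}\label{prop:curves}
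\textup{(1)} Let $y\in Y$, and let $q_y,f_1,\dots,f_4$ be any basis of
$W$. Then $f_1,\dots,f_4$ is a regular sequence on $J_y$, and
$J_y/(f_1,\dots,f_4)J_y=I_y$. For the inclusion $j\colon\tX\to D_y$ we
have $\mathbf{L}j^*J_y=I_y$.

\textup{(2)} The sheaf $I$ is flat over $Y$, and its restriction to
$\{y\}\times X$ is $I_y$.
\end{prop}

\begin{proof}
(1) The projective schemes $D_y$ and $\Gamma_y$ are Cohen--Macaulay, of
pure dimensions seven and five. The four equations cut them down to
$\tX$ and $\tC_y$. An ample divisor lowers the dimension by at most
one, so by Lemma \ref{lem:dim} each successive equation lowers it by
exactly one. Hence $f_1,\dots,f_4$ is a regular sequence on $\sO_{D_y}$
and on $\sO_{\Gamma_y}$. By the snake lemma, the sequence
\[
0\to J_y\to\sO_{D_y}\to\sO_{\Gamma_y}\to0
\]
stays exact modulo $(f_1,\dots,f_k)$ for each $k$. This proves the
first two assertions. The third follows because the Koszul complex of
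$f_1,\dots,f_4$ on $D_y$ resolves $\sO_{\tX}$.

(2) The same $f_i$ complete $q_{y'}$ to a basis of $W$ for all $y'$ in
a neighborhood $U\subset Y$ of $y$. So they cut out the inverse image
of $\cC|_U$ in the flat family $\Gamma|_U$. Their Koszul complex is a
resolution on every fiber, by the proof of (1). By Lemma
\ref{lem:flat}, this \'etale cover of $\cC|_U$ is flat over $U$. Thus
$\cC$ is flat over $Y$, which implies both claims.
\end{proof}

\section{Derived equivalence}\label{sec:equiv}

We can now prove the theorem of Hosono and Takagi \cite[Sect.~8]{HT3}.

\begin{thm}\label{thm:main}
Suppose that the orthogonal linear sections $X\subset\cX$ and
$Y\subset\cY$ are smooth Calabi--Yau threefolds, and let $I$ be the
ideal sheaf of Definition $\ref{def:I}$. Then the Fourier--Mukai
functors
\[
\Phi_I\colon\sD^b(X)\to\sD^b(Y)\quad\text{and}\quad
\Psi_I\colon\sD^b(Y)\to\sD^b(X)
\]
with kernel $I$ are equivalences.
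\end{thm}

\begin{proof}
Take $y_1,y_2\in Y$, and abbreviate $I_{y_i}$, $J_{y_i}$, $D_{y_i}$,
$\Gamma_{y_i}$, $Q_{y_i}$, $q_{y_i}$ to $I_i$, $J_i$, $D_i$,
$\Gamma_i$, $Q_i$, $q_i$. Proposition \ref{prop:curves} (1) and
adjunction give
\begin{equation}\label{eq:adj}
\Ext^k_X(I_1,I_2)\simeq\Ext^k_{D_1}(J_1,I_2)\qquad\text{for all }k.
\end{equation}

\medskip
\noindent\textbf{Step 1 (different quadrics).}
\emph{If $Q_1\ne Q_2$, then $\Ext^\bullet_X(I_1,I_2)=0$.}

Complete $q_1,q_2$ to a basis $q_1,\dots,q_5$ of $W$, and put
$K:=J_2/(q_3,q_4,q_5)J_2$. By Proposition \ref{prop:curves} (1), the
sequence $q_3,q_4,q_5,q_1$ is regular on $J_2$ with quotient $I_2$.
This has two consequences. First, $K(-1)$ has a Koszul resolution by
sums of $J_2(-1),\dots,J_2(-4)$, so Proposition \ref{prop:van} gives
\[
\Ext^\bullet_M(J_1,K(-1))=0 .
\]
Second, there is an exact sequence
\[
0\to K(-1)\xrightarrow{\,q_1\,}K\to I_2\to0 .
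\]
Since $\sO_{D_1}$ is resolved by $q_1\colon\sO(-1)\to\sO_M$, this
sequence says that
\[
\mathbf{R}\sHom_M(\sO_{D_1},K(-1))\simeq I_2[-1].
\]
The functor $\mathbf{R}\sHom_M(\sO_{D_1},-)$, with values in complexes
on $D_1$, is right adjoint to push-forward from $D_1$. Therefore
\[
\Ext^k_{D_1}(J_1,I_2)\simeq\Ext^{k+1}_M(J_1,K(-1))=0,
\]
and the claim follows from \eqref{eq:adj}.

\medskip
\noindent\textbf{Step 2 (one quadric: homomorphisms).}
\emph{If $Q_1=Q_2$, then $\Hom_X(I_1,I_2)$ is $\mC$ for $y_1=y_2$, and
is zero for $y_1\ne y_2$.}

Write $D=D_1=D_2$. By Proposition \ref{prop:curves} (1), the kernel of
$J_2\to I_2$ has a Koszul resolution by sums of
$J_2(-1),\dots,J_2(-4)$. Proposition \ref{prop:van} and \eqref{eq:adj}
therefore give
\[
\Hom_M(J_1,J_2)\simeq\Hom_M(J_1,I_2)\simeq\Hom_X(I_1,I_2).
\]
The scheme $D$ is Cohen--Macaulay and $\Gamma_1$ has codimension two in
it. So every map $J_1\to\sO_D$ is multiplication by an element of
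$H^0(D,\sO_D)=\mC$. It follows that $\Hom_M(J_1,J_2)$ is $\mC$ if
$\Gamma_2\subset\Gamma_1$, and is zero otherwise.

Suppose that $y_1\ne y_2$. Then the quadric has rank four, and all its
planes pass through its vertex. Choose distinct points $u,v$ on a
$y_2$-plane so that the line joining them misses the vertex. No other
plane of the quadric contains this line. Hence $(u,v)$ lies in
$\Gamma_2$ but not in $\Gamma_1$.

\medskip
\noindent\textbf{Step 3 (one quadric: higher $\Ext$ groups).}
\emph{If $Q_1=Q_2$ and $y_1\ne y_2$, then $\Ext^\bullet_X(I_1,I_2)=0$.}

By Step 2 and Serre duality, $\Hom_X(I_1,I_2)$ and
$\Ext^3_X(I_1,I_2)\simeq\Hom_X(I_2,I_1)^*$ both vanish. Let $a$ and $b$
be the dimensions of $\Ext^1_X(I_1,I_2)$ and $\Ext^2_X(I_1,I_2)$.
Consider the perfect complex
\[
\mathbf{R}\pr_{Y*}\,\mathbf{R}\sHom(\pr_X^*I_1,I)
\]
on $Y$. By Proposition \ref{prop:curves} (2) and base change, its
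derived fiber at $y$ is $\mathbf{R}\!\Hom_X(I_1,I_y)$. Its minimal free
representative at $y_2$ thus gives, on a neighborhood $U$ of $y_2$, a
two-term complex
\[
\sO_U^{\oplus a}\xrightarrow{\ d\ }\sO_U^{\oplus b},\qquad d(y_2)=0 .
\]
Shrink $U$ so that $y_1\notin U$. Then $Q_y\ne Q_1$ for every
$y\in U\setminus\{y_2\}$, and Step 1 shows that $d(y)$ is an
isomorphism. In particular $a=b$. If $a>0$, the regular function
$\det d$ on the threefold $U$ would vanish at the single point $y_2$,
which is impossible. So $a=b=0$.

\medskip
\noindent\textbf{Step 4 (the two functors).}

Proposition \ref{prop:curves} (2) and Steps 1--3 verify the hypotheses
of Theorem \ref{thm:BO}. Hence $\Psi_I$ is an equivalence. Let
$(-)^\vee$ denote the derived dual. For $A\in\sD^b(X)$ and
$B\in\sD^b(Y)$, the projection formula gives functorial isomorphisms
\[
\Hom_X(A,\Psi_I(B))\simeq
H^0\bigl(Y\times X,(B\boxtimes A^\vee)\otimes^{\mathbf L}I\bigr)\simeq
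\Hom_Y(\Phi_I(A^\vee)^\vee,B).
\]
So $A\mapsto\Phi_I(A^\vee)^\vee$ is left adjoint to $\Psi_I$, and is
therefore an equivalence. Since $(-)^\vee$ is an anti-equivalence on
both sides, $\Phi_I$ is an equivalence as well.
\end{proof}

\section{Further remarks}\label{sec:further}

\subsection{The resolution of Hosono and Takagi}

Away from the diagonal, $F$ is the pull-back of the universal subbundle
on $\mathrm{G}(2,V)$. Under this identification, \eqref{eq:EN} has the
same terms as the resolution in \cite[Subsect.~9.1]{HT3}, and the
removal of the summand $\sO(-1)$ is the one made in
\cite[Sect.~6]{HT3}. Hosono and Takagi obtain theirs by restricting a
resolution defined over a complete desingularization of $\cY$. They
need such a model because they take cohomology along $\cY$. Here
cohomology is taken only along $M$. The variety $\cY^o$ serves only as
a parameter space, so the local charts of Lemma \ref{lem:det} are
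enough.

\subsection{The role of the involution}

The action of $\sigma$ enters Proposition \ref{prop:van} at one place.
The bundle $(L^2)^*\otimes L(-1)$ is trivial and has a nonzero section,
but that section is anti-invariant; the same holds for the Serre dual
class. This is why the argument concerns $X$ and not its cover $\tX$.
It also explains why we pass from $\mathcal{I}_{\Gamma_y}$ to $J_y$:
with the summand $\sO(-1)$ of $\Sy^2F$ in place of $L$, the section
would be invariant.

\end{document}
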